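# Near-Optimal Envy in Online Fair Division with Total-Value Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of $m$ indivisible goods to $n$ agents with values in $[0,1]$. An adaptive adversary can force envy of order $\sqrt{m/n}$, even when maximum item values are predicted exactly. We show that predicting each agent's *total* value removes this barrier, and we determine what replaces it. If the predictions have error at most $\eta$, a deterministic algorithm achieves envy $O(\log n\log(n+m)+\sqrt{\eta\log n/n})$. The square-root dependence on $\eta$ is necessary, and with many agents so is a nearly logarithmic dependence on $m$. For exact totals and unrestricted $m$, the optimal envy is $n^{2/5}$ up to logarithmic factors: we give an $O(n^{2/5}\log^5 n)$ algorithm and an $\Omega(n^{2/5})$ lower bound.

## 1. Introduction

A food bank or a computing platform must hand out resources as they arrive, and its participants judge the outcome by comparing their bundles. Such a system rarely knows what will arrive next. It can often forecast how much each participant will value the whole stream. We ask how much envy such a forecast can prevent.

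Without forecasts, Benadè et al. (2018) showed that the optimal envy against an adaptive adversary grows roughly as $\sqrt{m/n}$. Choo et al. (2026) asked which fairness benchmarks become attainable with lightweight predictions. Using maximum item value (MIV) predictions, they approximated proportionality up to one good (PROP1), but showed that envy-freeness up to one good (EF1) remains inapproximable. Exact totals give PROP1, and EF1 for two agents, but no approximation to EF1 for three (Neoh et al., 2026).

These results leave open how large envy must actually be. To our knowledge, the best published bound for $n\ge3$, even with exact totals, is the one that ignores them.

### 1.1 Our Contributions and Paper Outline

Section 3 develops our main tool, which uses shares of future goods as a currency.

**1. Approximate totals (Section 4).** We achieve envy
$$O\Big(\log n\cdot\min\{n,\log(n+m)\}+\sqrt{\eta\log n/n}\Big),$$
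where $\eta$ is a known bound on the prediction error. The error thus takes the place of the horizon in the classical bound.

**2. Exact totals and unbounded horizons (Section 5).** We achieve envy $O(n^{2/5}\log^5n)$ for every $m$.

**3. Lower bounds (Section 6).** Envy $\Omega(\sqrt{\min\{\eta,m\}/n})$ is unavoidable, so for fixed $n$ and $\eta\le m$ the optimum is $\Theta(1+\sqrt\eta)$. With exact totals, we prove a nearly logarithmic lower bound in $m$, and show that the exponent $2/5$ is optimal. We also show that additive envy cannot be replaced by envy-freeness up to a few goods.

## 2. Preliminaries and Related Work

There are $n\ge2$ agents with additive valuations. Goods $g_1,\dots,g_m$ arrive in order. When $g_t$ arrives, the values $v_i^t=v_i(g_t)\in[0,1]$ are revealed and the good is allocated irrevocably. Let $G^{(t)}$ be the first $t$ goods, $G=G^{(m)}$, and $A_i^t$ the bundle of $i$ after step $t$. Our algorithms do not know $m$.

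### 2.1 Fairness Notions

Write $e_{ij}^t=v_i(A_j^t)-v_i(A_i^t)$. The *envy* of the final allocation is $\max_{i,j}e_{ij}^m$. An allocation is *EF$k$* if each envy can be eliminated by removing at most $k$ goods from the envied bundle.

### 2.2 Predictions and Adversaries

The bound $v_i^t\le1$ amounts to measuring each agent's values in units of her MIV prediction. The algorithm also receives numbers $P_1,\dots,P_n\ge0$. They have *one-sided error $\eta$* if $v_i(G)\le P_i\le v_i(G)+\eta$ for all $i$, and are *exact* if $\eta=0$. Two-sided error $\eta$ becomes one-sided error $2\eta$ after adding $\eta$ to each prediction.

The adversary is *adaptive*: it chooses each good after seeing all earlier decisions, subject to the predictions.

### 2.3 Other Related Work

**Online envy.** Benadè et al. (2018) proved a lower bound of $\Omega((m/n)^{r/2})$ for every $r<1$ and a nearly matching upper bound. Neoh and Teh (2026) combine envy $O(\sqrt{m\log n/n})$ with constant-factor PROP1. Halpern et al. (2025) obtain $O_n(\sqrt{\log m})$ against a non-adaptive adversary.

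**Total-value predictions.** These have been used for Nash welfare (Banerjee et al., 2022), maximin shares (Zhou et al., 2023), and PROP1 (Neoh et al., 2026; Chen, 2026).

**Techniques.** Our rounding follows the exponential potential method of Benadè et al. (2018), and our two-agent test in Section 6 is a variant of their adversary. Our payments use the formula of Myerson (1981). Absorbing rounding error in the slack of a fractional allocation is familiar from offline work, such as Garg et al. (2025). The tiers in Section 5 are a form of the doubling trick.

## 3. Trading Against Future Goods

Fix parameters $K>0$ and $\Lambda\ge n$, and numbers $R_i^0\ge P_i+\Lambda$. Define agent $i$'s *remaining value* and *hazard* by
$$R_i^t=R_i^{t-1}-v_i^t,\qquad h_i^t=v_i^t/R_i^t .$$
Our algorithms keep $R_i^t\ge\Lambda$. Goods worth zero to everyone are allocated arbitrarily and ignored. We omit the superscript $t$ when it is clear.

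Let $I_{ij}$ be the interval between $h_i$ and $h_j$, and $\Delta_{ij}$ its length. Since $R_i^{t-1}=(1+h_i^t)R_i^t\le2R_i^t$, the quantity $\ln(R_i/R_j)$ changes by at most $\Delta_{ij}$ in a step, and
$$\sum_{s\le t}(h_i^s)^2\le\sum_{s\le t}\frac{h_i^s}{R_i^s}\le\frac2{R_i^t},\qquad \sum_{t'<s\le t}h_i^s\le2\ln\frac{R_i^{t'}}{R_i^t}.\tag{1}$$

**Balances and menus.** Agent $j$ has a *balance* $b_j$, which is an adjustment to her share of all future goods. Initially $b_j^0=-K/R_j^0$. At each step she faces a nondecreasing *menu* $z_j:[0,1]\to\mathbb R$, chosen so that
$$x_j=b_j^{t-1}+z_j(h_j)$$
defines a probability vector. Let $X_j$ indicate that $j$ receives the good, and put $\xi_j=X_j-x_j$. Her balance becomes
$$b_j^t=b_j^{t-1}-h_j\xi_j-\pi_j,\qquad \pi_j=h_jz_j(h_j)-\int_0^{h_j}z_j=\int_0^{h_j}u\,dz_j(u).$$

Define the *virtual envy* $W_{ij}^t=e_{ij}^t+R_i^t(b_j^t-b_i^t)$. For a fixed ordered pair $(i,j)$, write $r=\max\{1,R_i^0/R_j^0\}$. The initial balances give
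$$W_{ij}^0+rK\le2K.\tag{2}$$

**Lemma 3.1.** *We have $W_{ij}^t-W_{ij}^{t-1}=R_i\big[(h_i-h_j)\xi_j-B_{ij}+M_{ij}\big]$, where*
$$B_{ij}=\int_{I_{ij}}|z_j(u)-z_j(h_j)|\,du,\qquad M_{ij}=\int_0^{h_i}(z_j-z_i).$$

*Proof.* The increment divided by $R_i^t$ is
$$h_i(X_j-X_i-b_j^{t-1}+b_i^{t-1})+(b_j^t-b_j^{t-1})-(b_i^t-b_i^{t-1}).$$
Substituting the definitions gives $(h_i-h_j)(\xi_j+z_j(h_j))+\int_0^{h_j}z_j-\int_0^{h_i}z_i$, which is the stated expression. ∎

We call the three terms *noise*, *surplus* and *mismatch*. If all agents have the same absolutely continuous menu $z$, then $M_{ij}=0$ and $B_{ij}=\int_{I_{ij}}|u-h_i|z'(u)\,du$. Thus the noise vanishes when two agents have the same hazard. When their hazards differ, a sloped menu creates surplus to offset it.

**Rounding.** Put $\ell=4\ln n$. A *test* consists of an agent $j$ and coefficients $\theta^t\in[-1,1]$, each fixed before $g_t$ is allocated. Given at most $n^4$ tests, we allocate each good so as to minimize
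$$\Phi=\sum_{\text{tests}}\exp\Big(\sum_{s\le t}\big(\theta^s\xi_j^s-(\theta^s)^2x_j^s\big)\Big).$$

**Lemma 3.2.** *At all times, every test satisfies $\sum_s\theta^s\xi_j^s\le\ell+\sum_s(\theta^s)^2x_j^s$.*

*Proof.* For a recipient drawn from $x$, we have $\mathbb E e^{\theta\xi_j}\le\exp(x_j(e^\theta-1-\theta))\le e^{\theta^2x_j}$. Hence $\Phi$ never increases, and it starts at most $n^4$. ∎

To quantify surplus, define
$$a=\frac{\max_k v_k}{\sum_kR_k^0},\qquad \beta_{ij}=\frac{\Delta_{ij}^2}{2(\max\{h_i,h_j\}+a)},\qquad d_{ij}=\frac{R_i(h_i-h_j)}{2r}.$$
Note that $R_ia\le1$ and $\sum_ta^t\le1$.

**Lemma 3.3.**

1. *If $R_i/R_j\le2r$, then $|d_{ij}|\le1$ and $R_i\beta_{ij}\ge\frac23rd_{ij}^2$.*
2. *If $\sum_s\Delta_{ij}^s\ge\delta$ over some set of steps $s\le t$, where $0<\delta\le1$, then $\sum_sR_i^s\beta_{ij}^s\ge\delta^2R_i^t/48$ over that set.*

*Proof.* Part 1 follows from $R_i\max\{h_i,h_j\}\le2r$ and $R_ia\le r$.

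For part 2, let $0<\varepsilon\le1$. If $\Delta_{ij}>\varepsilon(h_i+a)$, then $\max\{h_i,h_j\}+a\le2\Delta_{ij}/\varepsilon$. So in every case
$$\Delta_{ij}\le\varepsilon(h_i+a)+4\beta_{ij}/\varepsilon.$$
At step $s$, take $\varepsilon=\delta R_i^t/(6R_i^s)$. By (1), the first terms sum to at most $\delta/2$. Rearranging proves the claim. ∎

**Lemma 3.4.** *Suppose that at each step of a finite run, every vertex has a position on a line and some pairs of vertices are open. Suppose also that closed pairs never reopen. Then there is a spanning tree such that, at every step, the intervals of its open edges cover the intervals of all open pairs.*

*Proof.* Weight each pair by the number of steps for which it is open, and take a maximum-weight spanning tree. The tree path joining an open pair consists of open edges. ∎

We also use *Abel summation*: if all partial sums of $y_1,y_2,\dots$ are at most $Y\ge0$, and $w_1\ge w_2\ge\dots\ge0$, then $\sum w_sy_s\le w_1Y$.

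## 4. Approximate Total-Value Predictions

Let $\Gamma=\min\{n,\ln(1+n+\max_iP_i)\}$, and choose $0<\lambda\le1/(4\Gamma)$.

**Algorithm 1.** Set $\sigma=\lambda/n$, $\kappa=1/4000$, $K=48\ell/\lambda$, $\Lambda=16n\ell/(\kappa\lambda)^2$ and $R_i^0=P_i+\Lambda$. At step $t$:

1. Replace $v_i^t$ by $\min\{v_i^t,R_i^{t-1}-\Lambda\}$. This affects only agents whose totals were underestimated.
2. Call $\{i,j\}$ *active* if $\sum_{s<t}\Delta_{ij}^s\le1/2$.
3. Use a common menu $z$. Its slope at $u$ is the maximum of $\sigma/(\max\{h_i,h_j\}+a)$ over active pairs with $u\in I_{ij}$, or zero if there are none. Choose its additive constant so that $\sum_jx_j=1$.
4. Allocate by minimizing $\Phi$, and update the balances. The tests for agent $j$ have coefficients $\pm2\ell h_i/(\kappa\sigma)$ for each $i$, and $\frac\lambda{24}d_{ij}\mathbf 1[\{i,j\}\text{ active}]$ for each $i\ne j$.

**Theorem 4.1.** *At every time $t$, for every agent $i$ with $P_i\ge v_i(G^{(t)})$ and every $j$, Algorithm 1 guarantees*
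$$e_{ij}^t\le O\Big(\frac{\log n}\lambda\Big)+\frac{13\lambda}n\big(P_i-v_i(G^{(t)})\big).$$

*Proof idea.* While a pair is active, its surplus absorbs its noise. When it becomes inactive, it has already collected enough surplus to absorb all future noise. Each agent pays $O(\sigma\Gamma)$ in total, so the shares $x_j$ stay near $1/n$. The full proof is in Appendix A. ∎

The error term depends only on the agent's own prediction. Tuning $\lambda$ gives the following.

**Corollary 4.2.** *Given predictions with one-sided error $\eta$, a deterministic algorithm achieves envy $O\big(\log n\cdot\min\{n,\log(n+m)\}+\sqrt{\eta\log n/n}\big)$.*

*Proof.* Take $\lambda=\min\{1/(4\Gamma),\sqrt{n\ell/\eta}\}$, and note that $P_i\le m+\eta$. If $\eta\le(n+m)^4$, then $\Gamma=O(\min\{n,\log(n+m)\})$. Otherwise $\Gamma\log n=O(\log^2\eta)=O(\sqrt{\eta/n})$. ∎

## 5. Exact Totals and Unbounded Horizons

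**Theorem 5.1.** *Given exact totals, a deterministic algorithm achieves envy $O(n^{2/5}\log^5n)$, regardless of the number of goods.*

When hazards occupy $n$ different scales, no menu can be steep at every scale while keeping all shares near $1/n$. However, steep slopes are needed only until a pair has collected some surplus. This confines the difficulty to polynomially many *special* goods.

On special goods, we favor agents with small initial totals and cap each share at $O(1/k)$. The cap keeps payments affordable with a slope of about $k/n$, which costs envy about $n/k$. We show that the cap binds on only about $k^3$ goods. Spreading the excess uniformly then costs about $\sqrt{k^3/n}$. The two costs agree at $k=n^{3/5}$.

For bounded $n$, use Corollary 4.2. Otherwise set
$$k=\lceil n^{3/5}\rceil,\quad \lambda=\frac{n^{-2/5}}{\ln^2n},\quad \sigma=\frac\lambda n,\quad K=n^{2/5}\ln^4n,\quad \Lambda=nK\ln n,$$
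$$Q=n^{20},\quad \delta=n^{-25},\quad N=n^{200},\quad h_0=\frac1{NQ},\quad C_0=\frac{2400\ell}{\lambda^2},\quad R_i^0=P_i+\Lambda+1.$$

At step $t$, a pair is *small* if $\min\{R_i^{t-1},R_j^{t-1}\}\le N$. Otherwise it is *close* if $\sum_{s<t}\Delta_{ij}^s\le\delta$, and *separated* if not. Put $\mu_{ij}=\min\{R_i^t,R_j^t\}$ and $y_{ij}=\mu_{ij}\Delta_{ij}$.

Agent $j$ has *class* $\omega_j=2^{\lfloor\log_2R_j^0\rfloor}$, and a pair has class $\min\{\omega_i,\omega_j\}$. Each pair has a counter $C_{ij}$, initially zero. The pair is in *tier* $p\ge0$ if
$$C_0(4^p-1)\le C_{ij}<C_0(4^{p+1}-1).$$
Put $\lambda_p=2^{-p}\lambda$, and call the pair *fresh* if $\lambda_p>n^{-4}$. A good is *special* if some close, fresh pair has $y_{ij}>n^{-2}$, and *ordinary* otherwise.

**Algorithm 2.**

1. *Ordinary good.* Use a common menu, normalized so that $\sum_jx_j=1$, with
$$z'(u)=\sigma\min\{N,1/u\}+\sum_{\substack{\{i,j\}\text{ close}\\u\in I_{ij}}}\Big(\frac{n^{-4}}{\max\{h_i,h_j\}+a}+\sigma\mu_{ij}\mathbf 1[y_{ij}\le n^{-2}]\Big).$$
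2. *Special good.*
   - Raise all values below $\delta$ to $\delta$, and recompute $R$ and $h$.
   - Put $\alpha_j=R_j^t/R_j^0$, $q_j=\alpha_jh_j=v_j/R_j^0$ and $\varphi_j^\omega=\max\{\omega q_j,\delta\}$.
   - A pair of class $\omega$ in tier $p$ has *gap* $\chi_{ij}=\varphi_i^\omega-\varphi_j^\omega$. It *demands* slope $\lambda_p\omega$ at every $q$ for which $\omega q$ lies between $\varphi_i^\omega$ and $\varphi_j^\omega$. Let $\gamma(q)$ be the largest demand at $q$ (zero if none), and $f(q)=\exp(-\int_q^\infty\gamma)$.
   - Use the menus $z_j=Y_j+\psi-b_j$, where
   $$Y_j(u)=\begin{cases}c\,f(\alpha_ju),&u<h_0,\\ b_j+3c(u/h_0)^\lambda,&u\ge h_0.\end{cases}$$
   Here $c$ is the largest number in $[1/(10n),e^4/k]$ with $\sum_jY_j(h_j)\le1$, and $\psi=(1-\sum_jY_j(h_j))/n$.
   - Increase the counter of each pair of class $\omega$ by $w_\omega\chi_{ij}^2$, where $w_\omega=c\,f(1/\omega)$.
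3. Allocate by minimizing $\Phi$, using the tests specified in Appendix B. Update the balances.
4. For each power of two $\nu\le N$, deduct a *fee* $K/\nu$ from $b_j$ at the end of the first step with $R_j^t<2\nu$.

Appendix B proves that this algorithm satisfies Theorem 5.1.

## 6. Lower Bounds

The following bounds apply when the displayed expression exceeds an absolute constant. The adversary succeeds against every sequence of decisions, so randomization does not help.

**Theorem 6.1.** *An adaptive adversary can force envy*

- *(a) $\Omega(\sqrt{\min\{\eta,m\}/n})$, with one-sided error $\eta$;*
- *(b) $\Omega\big(\min\{n^{1/3},\log(m/n)/(\log\log(m/n))^2\}\big)$, with exact totals;*
- *(c) $\Omega(n^{2/5})$, with exact totals, if $m\ge\exp(Cn^{3/5}\log n)$ for an absolute constant $C$.*

These bounds also hold with exact MIV predictions. Appending one good worth $1$ to everyone changes envy by at most $1$.

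*Proof idea.* Later goods cannot compensate an agent for envying someone with a much larger total, since the second agent would envy the compensation. A chain of agents with decreasing totals therefore forces increasing numbers of goods toward the end of the chain. Two further agents with small totals prevent anyone from receiving goods too quickly. Appendix C derives a contradiction from these two constraints. ∎

**Proposition 6.2.** *For $n\ge6$ and $k\ge1$, no online algorithm guarantees EF$k$, even with exact totals, exact MIV predictions, and $O(nk^2)$ goods.*

## 7. Conclusion

Predicting one total per agent reduces adversarial envy from $\sqrt{m/n}$ to $\tilde O(\min\{\log m,n^{2/5}\})$, where $\tilde O$ hides powers of $\log n$. Each of the two terms is necessary in some range.

Three questions remain. The logarithmic gaps are open. So is the optimal envy when $\log m$ lies between about $n^{1/3}$ and $n^{3/5}$. Finally, Corollary 4.2 uses a known error bound, and we do not know whether its guarantee is possible without one.

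## References

- S. Banerjee, V. Gkatzelis, A. Gorokh, B. Jin. Online Nash social welfare maximization with predictions. SODA 2022.
- G. Benadè, A. Kazachkov, A. Procaccia, A. Psomas. How to make envy vanish over time. EC 2018.
- T. Chen. Online fair division with unreliable predictions. arXiv:2612.26547, 2026.
- D. Choo, W. Fu, D. Khu, T. Y. Neoh, T.-Y. Poon, N. Teh. Approximate proportionality in online fair division. ICML 2026.
- J. Garg, V. Narayan, Y. E. Shen. Designing truthful mechanisms for asymptotic fair division. arXiv:2512.10892, 2025.
- D. Halpern, A. Psomas, P. Verma, D. Xie. Online envy minimization and multicolor discrepancy: Equivalences and separations. arXiv:2502.14624, 2025.
- R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
- T. Y. Neoh, J. Peters, N. Teh. Online fair division with additional information. ICML 2026.
- T. Y. Neoh, N. Teh. Closing gaps in online fair division. arXiv:2609.05310, 2026.
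- S. Zhou, R. Bai, X. Wu. Multi-agent online scheduling: MMS allocations for indivisible items. ICML 2023.

# Appendix

## A. Omitted Proofs from Section 4

### A.1 The Algorithm Is Well Defined

We show inductively that $0\le x_j\le2/n$. Let $U_{ij}^t=\sum_{s\le t}h_i^s\xi_j^s$. While these bounds on $x$ hold, Lemma 3.2 and (1) give
$$|U_{ij}^t|\le\frac{\kappa\sigma}2+\frac{2\ell}{\kappa\sigma}\cdot\frac2\Lambda\cdot\frac2n=\kappa\sigma.\tag{3}$$

Put $L=\ln(1+n+\max_iP_i)$. We have $z'(u)\le\sigma/(u+a)$ and $h_j/a\le\sum_kR_k^0/\Lambda\le n+\max_iP_i$. Thus the total increase of $z$ is at most $\sigma L$. It is also at most $\sigma n$, since $z$ increases by at most $\sigma$ between consecutive hazards.

Next, $uz'(u)\le\sigma$, so $\sum_t\pi_j^t\le\sigma\sum_th_j^t\le2\sigma L$. For each pair, the lengths $\Delta_{ij}$ over its active steps sum to at most $1/2+1/\Lambda\le1$. By Lemma 3.4, the supports of $z'$ have total length at most $n$ over all steps. Hence also $\sum_t\pi_j^t\le\sigma n$.

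Since $b_j=-K/R_j^0-U_{jj}-\sum\pi_j$, the numbers $b_j+z(h_j)$ differ by at most
$$K/\Lambda+2\kappa\sigma+3\sigma\Gamma\le4\sigma\Gamma\le1/n.$$
Their mean is $1/n$, which completes the induction. The same estimate gives $|b_i^t-b_j^t|\le1/n$ at all times.

### A.2 Virtual Envy

Fix $(i,j)$, and let $S^t=\sum_{s\le t}R_i^sB_{ij}^s$. We claim that
$$W_{ij}^t+S^t/2\le2K.\tag{4}$$

At an active step, $B_{ij}\ge\sigma\beta_{ij}$ and $R_i/R_j\le e^{1/2+1/\Lambda}r\le2r$. By Lemmas 3.2 and 3.3, the total noise from active steps is
$$2r\sum d_{ij}\xi_j\le\frac{48r\ell}\lambda+\frac{\sigma r}6\sum d_{ij}^2\le rK+\frac{S^t}4.$$

Suppose that the last active step is $\tau<t$. Lemma 3.3(2) gives $S^t\ge\sigma R_i^\tau/192$. The noise at a later step is $R_i$ times the increment of $U_{ij}-U_{jj}$. By (3) and Abel summation, the later noise totals at most $4\kappa\sigma R_i^\tau\le S^t/4$. Lemma 3.1 and (2) now give (4).

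### A.3 Proof of Theorem 4.1

Agent $i$'s values have not been truncated. Put $A=R_i^t-1$, and for $s\le t$ let
$$\rho^s=R_i^s-A\ge1,\qquad w^s=\rho^s/R_i^s,\qquad \widehat W^s=e_{ij}^s+\rho^s(b_j^s-b_i^s).$$
The weights $w^s\le1$ are nonincreasing, and $\widehat W^0=w^0W_{ij}^0$. The calculation in Lemma 3.1 gives
$$\widehat W^s-\widehat W^{s-1}=w^s(W_{ij}^s-W_{ij}^{s-1})+Ah_i\big(\xi_j-\xi_i+z(h_j)-z(h_i)\big).$$
Summing, and using (3), (4) and Abel summation,
$$\widehat W^t\le2K+2\kappa\sigma A+\sum_{s\le t}\Big(Ah_i\big(z(h_j)-z(h_i)\big)-\tfrac12\rho^sB_{ij}\Big).\tag{5}$$

For every $\varepsilon>0$,
$$h_i\big(z(h_j)-z(h_i)\big)\le\varepsilon B_{ij}+\sigma h_i\ln(1+1/\varepsilon).$$
This is immediate if $h_j\le h_i$ or $h_i=0$. Otherwise, split $\int h_iz'(u)\,du$ at $u=(1+1/\varepsilon)h_i$. Below this point use $z'\le\sigma/u$, and above it use $h_i\le\varepsilon(u-h_i)$.

Take $\varepsilon=\rho^s/(2A)$ and use $\ln(1+x)\le\sqrt x$. Since $\rho^s\le\rho^{s-1}=\rho^s+v_i^s\le2\rho^s$, the sum in (5) is at most
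$$\sigma A\sqrt{2A}\sum_s\frac{v_i^s}{\sqrt{\rho^s}(\rho^s+A)}\le4\sigma A^{3/2}\int_0^\infty\frac{du}{\sqrt u(u+A)}=4\pi\sigma A.$$

Finally, $\rho^t=1$, so
$$e_{ij}^t\le2K+1+13\sigma\big(\Lambda+P_i-v_i(G^{(t)})\big).$$
Both $K$ and $\sigma\Lambda$ are $O(\log n/\lambda)$. ∎

## B. Omitted Proofs from Section 5

Throughout, $n$ is sufficiently large and implicit constants are absolute. We analyze the raised values. By Lemma B.1, raising changes any envy by at most $Q\delta\le1$ and preserves $R_i\ge\Lambda$.

We introduce tests where they are needed. Each has coefficient zero outside the specified steps, and there are $O(n^2\log n)$ in all. A test with coefficients $\theta d^t$, for constant $\theta>0$, gives
$$\sum d\,\xi_j\le\ell/\theta+\theta\sum d^2x_j.$$

### B.1 Basic Estimates

On a special step, $\gamma(q)\le\lambda/q$, so
$$f(q')\ge(q'/q)^\lambda f(q)\qquad(q'<q).\tag{6}$$
Also $h_0^{-\lambda}\le2$. Provided all $|b_j|\le1/(10n)$, each $Y_j$ is nondecreasing and
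$$c f(\alpha_ju)\le Y_j(u)\le7c\qquad(0\le u\le1).\tag{7}$$
In particular, the required $c$ exists. The menus agree on $[h_0,1]$, so $M_{ij}\le h_0$. On ordinary steps, $M_{ij}=0$.

For a close pair, $\alpha_i/\alpha_j=1+O(\delta)$ and $r/2\le R_i/\mu_{ij}\le2r$. If its class is $\omega$, put $r'=R_i^0/\omega\in[r,2r]$. On a special step,
$$R_i(h_i-h_j)=R_i^0(q_i-q_j\alpha_i/\alpha_j)=r'\big(\chi_{ij}+O(\delta)\big).\tag{8}$$

**Lemma B.1.** *At all times, fewer than $Q$ goods have been special, and all balances are $o(1/n)$.*

*Proof.* Assume both claims before the current step, and consider first the shares. On an ordinary step, $z$ increases by at most $\sigma(2+\ln N)+n^{-2}=o(1/n)$, so $0\le x_j\le2/n$. On a special step, $0\le x_j=O(1/k)$ by (7).

If the step is special, then (8) shows that some fresh pair has $|\chi_{ij}|\ge n^{-3}$. Choose such a pair of smallest class $\omega$. Only pairs of smaller class make demands above $1/\omega$, and each contributes at most $n^{-3}$ to $\int\gamma$. Thus $f(1/\omega)\ge1/e$, and the chosen counter grows by $\Omega(n^{-7})$. A fresh counter is $O(\ell n^8)$. There are therefore $O(\ell n^{17})<Q$ special steps.

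It remains to bound the components of a balance.

- The initial balance and the fees total at most $5K/\Lambda=o(1/n)$ in magnitude.
- The tests $\pm(n\ell\ln n)h_j$ and (1) give $|\sum h_j\xi_j|\le1/(n\ln n)+O(\ell/(kK))=o(1/n)$.
- On ordinary steps, the first term of $z'$ costs at most $\sigma\min\{h_j,Nh_j^2\}$. By (1), these costs sum to $O(\sigma\log n)$.
- The terms of $z'$ belonging to a close pair cost at most the length of its interval. Over all pairs and steps they cost at most $n^2\delta$.
- A special step costs at most $h_0+6c\lambda h_j$. These costs sum to $O\big(1/N+(\lambda/k)(Q/N+\log n)\big)=o(1/n)$. ∎

Counters are at most $Q$, so only $O(\log n)$ tiers occur.

For all $i,j$, we also test agent $j$ with coefficients $\pm\sqrt N h_i$ on the steps with $R_i^{t-1}>N$. Over any initial segment of these steps,
$$\Big|\sum h_i\xi_j\Big|=O(\ell/\sqrt N).\tag{9}$$

Consider the components of the balances of a close pair. Their initial balances, fees and special payments are $O(Q/N)$. Their terms $\sum h\xi$ are bounded by (9). Their ordinary payments differ by $O(n^2\delta)$. Hence $|b_i-b_j|=O(n^2\delta)$. Together with (6), this shows that on a special step of a close pair,
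$$R_iM_{ij}\le v_i\sup|z_j-z_i|=O(n^2\delta).\tag{10}$$

### B.2 The Cap Rarely Binds

**Lemma B.2.** *Over all special steps, $\sum\psi=O(n^{4/5}\log^5n)$.*

*Proof.* Call a step *bad* if $\psi>0$. On a bad step, $c=e^4/k$ and $\psi\le1/n$. It suffices to show that there are $O(k^3\log^5n)$ bad steps.

Consider the $k$ agents with smallest $R_j^0$, and let $\omega^*$ be their largest class. Call a class *inner* if it is at most $\delta\omega^*$, and put $q^*=1/(\delta\omega^*)$. These $k$ agents have $q_j\ge\delta/(2\omega^*)$, so $f(q_j)\ge f(q^*)/e$ by (6).

On a bad step, (7) gives $ckf(q^*)/e<1$. Hence there is $q_0>q^*$ with $\int_{q_0}^\infty\gamma=3$. Every class making a demand above $q_0$ is inner and has $w_\omega\ge ce^{-3}\ge1/k$.

For each inner class $\omega$, take the agents of class at least $\omega$ as vertices, with positions $\varphi_j^\omega$. Agents of class at least $\omega/\delta$ always have position $\delta$, so merge them into one vertex. Every unmerged agent is one of our $k$ agents, and is unmerged for $O(\log n)$ classes. There are thus $O(k\log n)$ vertices over all inner classes.

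Give every pair of vertices an auxiliary counter. On each special step it grows by $w_\omega\chi^2$, where $\chi$ is the difference of their positions. For a pair of class $\omega$, this agrees with its actual counter. For each tier $p$, call a pair open while its auxiliary counter is below $C_04^{p+1}$.

Apply Lemma 3.4 for each $(\omega,p)$. The resulting trees have $T=O(k\log^2n)$ edges in total. On a bad step, the demands above $q_0$ are covered by open tree edges whose classes satisfy $w_\omega\ge1/k$. Summing over those edges gives $\sum\lambda_p|\chi|\ge3$. By Cauchy–Schwarz,
$$\sum\lambda_p^2w_\omega\chi^2\ge\frac9{kT}.$$
Over its entire open period, one edge contributes at most $\lambda_p^2(C_04^{p+1}+1)=O(\ell)$ to such sums. The number of bad steps is therefore $O(kT^2\ell)=O(k^3\log^5n)$. ∎

In particular,
$$\ell/\lambda+\lambda\sum\psi=o(K).\tag{11}$$

### B.3 Proof of Theorem 5.1

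Fix an ordered pair $(i,j)$. Its close, separated and small steps form three consecutive intervals, some possibly empty. We bound their contributions to $W_{ij}$ and account for fees at the end.

**Close pair, special steps.** Let the pair have class $\omega$ and be in tier $p$. Write $w=w_\omega$, $\chi=\chi_{ij}$ and $Y^*=Y_j(h_j)=x_j-\psi$. Let $J$ be the interval between $\varphi_i^\omega$ and $\varphi_j^\omega$. The substitution $\varphi=\omega\alpha_ju$ maps $I_{ij}$ to an interval covering all but $O(\delta)$ of $J$.

View $Y_j$ as a function of $\varphi$. On $J$ we have $Y_j\ge w/2$, by (6) and (7). Moreover, $\ln Y_j$ increases on $J$ at rate at least $3\lambda_p/7$. For $u<h_0$, this follows from the pair's own demand. For $u\ge h_0$, it follows from $dY_j/d\varphi\ge3c\lambda$ and $Y_j\le7c$. Consequently,
$$|Y_j(\varphi)-Y^*|\ge\frac{\lambda_p}3\max\{Y^*,w/2\}\,|\varphi-\varphi_j^\omega|\qquad(\varphi\in J).$$
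If $\omega q_j<\delta$, then $\varphi_j^\omega$ is the lower endpoint of $J$, and this inequality also uses monotonicity of $Y_j$.

Since $R_i\,du\ge(r'/2)\,d\varphi$, integration gives
$$R_iB_{ij}\ge r'\Big[\lambda_p\Big(\frac{Y^*}{24}+\frac w{48}\Big)\chi^2-O(\delta)\Big].$$

Use the test $\lambda_p\chi/24$ on the pair's close special steps in tier $p$. The errors in (8), (10) and the last display total $O(r)$ over all tiers. Apart from these errors, tier $p$ contributes at most
$$r'\Big[\frac{24\ell}{\lambda_p}+\lambda\sum\psi-\frac{\lambda_p}{48}\sum w\chi^2\Big],$$
where both sums are over that tier.

Counter increments are at most $1$, so a completed tier has $\sum w\chi^2\ge2C_04^p$. Its last term then has magnitude at least $100\ell/\lambda_p$. If the current tier is $p\ge1$, the first and last terms of all tiers therefore sum to at most
$$\frac{24\ell}{\lambda_p}-\frac{76\ell}{\lambda_{p-1}}=-\frac{14\ell}{\lambda_p}.$$
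By (11), the close special steps contribute at most $r\cdot o(K)$. Once the pair is no longer fresh, they contribute at most $r\cdot o(K)-14r\ell n^4$.

**Close pair, ordinary steps.** On steps with $y_{ij}\le n^{-2}$, the term $\sigma\mu_{ij}$ of $z'$ supplies surplus
$$R_i\sigma\mu_{ij}\Delta_{ij}^2/2\ge\sigma rd_{ij}^2/4.$$
The test $\lambda d_{ij}/16$ on these steps bounds their noise by this surplus plus $32r\ell/\lambda$.

Every close ordinary step also supplies surplus $n^{-4}R_i\beta_{ij}$. Let $D=\sum R_i\beta_{ij}$ over these steps. On those with $y_{ij}>n^{-2}$, use the test $n^{-3}d_{ij}/12$. By Lemma 3.3(1), their noise is at most $24r\ell n^3+n^{-4}D/2$.

Steps of this second kind occur only after the pair ceases to be fresh. The term $24r\ell n^3$ is then covered by the special steps. Altogether, the close steps contribute at most
$$rK-n^{-4}D/2.\tag{12}$$

**Separated pair.** Let $\tau$ be the first separated step. Earlier special steps contribute at most $2Q/N\le\delta/2$ to $\sum\Delta_{ij}$. Lemma 3.3(2) therefore gives $D\ge\delta^2R_i^\tau/192$.

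By (9) and Abel summation, the noise and mismatch of all separated steps total at most
$$R_i^\tau\big(O(\ell/\sqrt N)+Qh_0\big)\le n^{-4}D/2.$$
Combining this with (2) and (12), the initial value and the first two intervals contribute at most $2K$.

**Small pair.** Divide the small steps into $O(\log n)$ epochs according to the power of two $\nu\le N$ with $\nu\le\mu_{ij}<2\nu$. Within an epoch, put $d=\nu(h_i-h_j)\in[-1,1]$, and note that $I_{ij}\subseteq[0,1/\nu]$.

On an ordinary step, $z'\ge\sigma\nu$ on $I_{ij}$, so $\nu B_{ij}\ge\lambda x_jd^2/4$. On a special step, $z_j'\ge3c\lambda\nu$ on $I_{ij}\cap(h_0,1]$. By (7),
$$\nu B_{ij}\ge\tfrac32c\lambda(d^2-2\nu h_0)\ge\tfrac\lambda5(x_j-\psi)d^2-\nu h_0.$$

Use the test $\lambda d/5$ during the epoch. Every partial sum of $(h_i-h_j)\xi_j-B_{ij}+M_{ij}$ within the epoch is at most
$$\frac1\nu\Big(\frac{5\ell}\lambda+\lambda\sum\psi+2Q\nu h_0\Big)\le\frac K\nu,$$
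by (11). If the epoch starts at step $\tau$, Abel summation bounds its contribution by $R_i^\tau K/\nu$.

If $R_i^\tau<2\nu$, this is at most $2K$. Otherwise $R_j^\tau<2\nu$, so $j$ paid the fee $K/\nu$ by step $\tau$. That fee reduced $W_{ij}$ by at least $R_i^\tau K/\nu$, which cancels the contribution. Finally, each of $i$'s own $O(\log n)$ fees increases $W_{ij}$ by at most $2K$.

We conclude that $W_{ij}^m=O(K\log n)$. Since the totals are exact, $R_i^m\le\Lambda+1$. Lemma B.1 gives
$$e_{ij}^m\le W_{ij}^m+(\Lambda+1)/n=O(K\log n)=O(n^{2/5}\log^5n).\qquad∎$$

## C. Omitted Proofs from Section 6

### C.1 Testers, Guards and Blocks

Fix integers $F\ge1$ and $H\ge24F$. An agent $u$ *tests* an agent $w$ during an interval as follows. She values all earlier goods at zero. Let $D$ be the number of goods received so far in the interval by $w$, minus the number received by $u$. She values the next good at $3/4-D/(4H)$ until $|D|$ first reaches $H$, and at $1$ thereafter.

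**Lemma C.1.** *Suppose that $e_{uw}\le F$ throughout the interval. Whenever $w$ has received more than $8H^2$ goods in it, $u$ has received at least $H/12$ more than $w$.*

*Proof.* Up to the first time that $|D|=H$, after $s$ goods have gone to $u$ or $w$,
$$e_{uw}=\frac{3D}4-\frac{D^2-s}{8H}\ge-\frac{7H}8+\frac s{8H}.$$
Thus $|D|$ reaches $H$ with $s\le8H^2$. It cannot reach $D=H$, since this gives $e_{uw}\ge5H/8>F$. So it reaches $D=-H$, and afterwards $e_{uw}\ge-7H/8+(D+H)$. Hence $D\le F-H/8\le-H/12$. ∎

Put $H_0=24F$ and $Z=9H_0^2$. We use two constructions.

**Guards.** Two agents, who value earlier goods at zero, *guard* an interval. One values every good in it at $1$, and the other tests her with $H=H_0$.

If neither guard ever envies anyone by more than $F$, then every agent receives fewer than $Z$ goods in the interval. Indeed, the first guard receives at most $8H_0^2$ goods, since otherwise her tester leads her by $2F$. Everyone else receives at most $F$ more than she does.

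**Blocks.** An *$H$-block above $w$* consists of $324H$ new agents who start testing at the same time, with parameter $H$. The first tests $w$, and each subsequent agent tests her predecessor. The last is the *top*.

Suppose that no tester envies her target by more than $F$. By Lemma C.1, whenever $w$ has received at least $9H^2$ goods since the block started, its top has received at least $36H^2$.

### C.2 Proof of Theorem 6.1(a)

Announce $P_i=\lfloor\min\{\eta,m\}\rfloor$ for every agent. Choose $F=\Theta(\sqrt{P_i/n})$ with $nZ\le P_i$. Let two agents guard $nZ$ goods, which all others value at zero.

Some agent would receive at least $Z$ of these goods, so at some point a guard's envy exceeds $F$. From then on, present only worthless goods. Every total lies in $[0,P_i]$, as required. ∎

### C.3 Proof of Theorem 6.1(b) and (c)

Fix an integer $E\ge2$, and put $F=2E$. In this subsection, $R_i$ denotes the announced total minus the value already presented. Call a state *viable* if some probability vector $b$ satisfies
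$$e_{ij}+(b_j-b_i)R_i\le E\qquad\text{for all }i,j.\tag{13}$$

From a non-viable state, the adversary finishes with $T=\max\{1,\lceil\max_iR_i\rceil\}$ identical goods, each worth $R_i/T$ to agent $i$. The fractions received form a probability vector, so the final envy exceeds $E$. It therefore suffices to force a non-viable state. Suppose, for a contradiction, that all states below are viable.

**The instance.** Present $J=16Z/E=\Theta(E)$ consecutive *windows*, each containing $\lfloor n/3\rfloor E$ goods. For $n\ge8$, the total number $T_1$ of these goods is at least $4nZ$. The agents are:

- two guards for each window, with announced totals equal to the window length;
- a *base* agent, who values all $T_1$ goods at $1$;
- testers, specified below;
- *reservoir* agents, who value all $T_1$ goods at zero.

Guards and testers value goods outside their intervals at zero. Let $s$ be the number of non-reservoir agents, and assume that $n\ge sJ$. In particular, at least $n/2$ agents are in the reservoir.

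Give each non-guard a nonnegative integer rank. Testers rank below their targets, and the base ranks below the reservoir. An agent of rank $p$ has announced total $2T_1M^p$, where $M=4JZ$. At least half of that total remains throughout the windows.

**Nobody receives goods quickly.** Some reservoir agent $w$ has $b_w\le2/n$. She has $e_{wu}=0$ and $R_w\ge nE$, so (13) gives $b_u\le3/n$ for every $u$. Applying (13) to a guard shows that her envy is at most $E+(3/n)\lfloor n/3\rfloor E\le F$. Hence every agent receives fewer than $Z$ goods per window, and fewer than $JZ$ in all.

**Lower ranks have little envy.** Suppose that $u$ ranks below $w$. We have $e_{wu}\ge-JZ$, so (13) gives $b_u-b_w\le(E+JZ)/R_w$. Since $R_u/R_w\le2/M$,
$$e_{uw}\le E+2(E+JZ)/M\le F.$$
Thus the conclusion about blocks applies.

**The base receives $Z$ goods.** Otherwise, each reservoir agent receives fewer than $Z+F\le2Z$ goods. The number of allocated goods would then be less than $2nZ+sJZ\le3nZ<T_1$.

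Put $d=\lceil\log_4J\rceil$. We now specify the testers.

**Part (c).** At time zero, start $d$ blocks with parameters $H_0,2H_0,\dots,2^{d-1}H_0$. The first is above the base, and each later block is above the previous top. When the base has $Z$ goods, the last top has at least $4^dZ\ge JZ$, a contradiction.

This construction uses $s=O(E^{3/2})$ non-reservoir agents and $O(E^{3/2})$ ranks. The condition $n\ge sJ$ therefore allows $E=\Theta(n^{2/5})$. Including the final identical goods, there are $\exp(O(n^{3/5}\log n))$ goods.

**Part (b).** Define a procedure $\mathrm{Run}(w,p)$ that lasts until $w$ has received $Z$ further goods. If $p>0$, it starts a new $H_0$-block above $w$, with top $w'$. Concurrently, it executes $\mathrm{Run}(w',p-1)$ four times in succession. All four finish in time, because $w'$ has received at least $4Z$ goods when $w$ has received $Z$.

Start $\mathrm{Run}(\text{base},d)$ at time zero. It finishes within the windows. It contains $4^d\ge J$ disjoint intervals, in each of which some agent receives $Z$ goods. Each such interval must cross a boundary between windows, but there are only $J-1$ boundaries. This is a contradiction.

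Agents can be assigned to the nodes of the recursion in advance, with nodes at the same depth using the same ranks. This requires $s=O(E^2)$ agents and $O(E\log E)$ ranks. It therefore suffices that $n\ge CE^3$ and $m\ge n\exp(CE\log^2E)$ for an absolute constant $C$, which proves (b). ∎

### C.4 Proof of Proposition 6.2

Put $F=k$ and $\varepsilon=1/(nZ)$. Announce total $2$ and maximum item value $1$ for everyone.

Run the construction of Appendix C.2 with three disjoint pairs of guards in succession, multiplying all values by $\varepsilon$. End each phase as soon as one of its guards has envy exceeding $\varepsilon k$. Each phase uses at most $nZ$ goods, and guards value other phases at zero.

Finish with one good worth $1$ to everyone, and one good that brings each total to $2$. At least one of the three envious guards receives neither. The earlier goods give her envy exceeding $\varepsilon k$, and each is worth at most $\varepsilon$ to her. Removing $k$ goods therefore cannot eliminate her envy. ∎
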